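\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Sph}{\mathbf{S}^{d-1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\title[Subcritical monotone cellular automata: a short proof]{Subcritical monotone cellular automata:\\ a short proof}
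\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Balister, Bollob\'as, Morris and Smith that every subcritical $\U$-bootstrap percolation model on $\Z^d$ has positive critical probability. The proof is an induction in which sites are infected one at a time, followed by a union bound over connected sets. It needs neither multi-scale analysis nor the construction of Toom contours.
\end{abstract}

\maketitle

\section{Introduction}

Bootstrap percolation, a model of an infection from which sites never recover, goes back to a 1979 paper of Chalupa, Leath and Reich~\cite{CLR}. In the classical version, a site of $\Z^d$ is infected as soon as $r$ of its $2d$ neighbours are. By results of van Enter~\cite{vE} and Schonmann~\cite{Sch}, the critical density of initial infections is then $0$ when $r \le d$, and $1$ when $r > d$. Intermediate values occur in the following general framework, due to Bollob\'as, Smith and Uzzell~\cite{BSU}.

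\begin{definition}
An \emph{update family} is a finite collection $\U$ of finite non-empty subsets of $\Z^d \setminus \{\zero\}$, called \emph{rules}. Starting from a set $A_0 = A \subset \Z^d$ of \emph{infected} sites, let
\[
A_{t+1} := A_t \cup \big\{ x \in \Z^d : x + X \subset A_t \text{ for some } X \in \U \big\}.
\]
The \emph{closure} of $A$ is $[A]_\U := \bigcup_{t \ge 0} A_t$, and $A$ \emph{percolates} if $[A]_\U = \Z^d$.
\end{definition}

Under the measure $\PP_p$, each site belongs to $A$ with probability $p$, independently of all others. The \emph{critical probability} of $\U$ is
\[
p_c(\Z^d,\U) := \inf \big\{ p : \PP_p\big( [A]_\U = \Z^d \big) \ge 1/2 \big\}.
\]

Whether this number is zero is decided by the behaviour of half-spaces. For $u$ in the unit sphere $\Sph \subset \R^d$, put $\HH_u := \{ x \in \Z^d : \ip{x}{u} < 0 \}$. The direction $u$ is \emph{stable} if $[\HH_u]_\U = \HH_u$ or, equivalently, if every rule contains a site $y$ with $\ip{y}{u} \ge 0$. We denote the set of stable directions by $\St(\U)$.

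\begin{definition}\label{def:subcritical}
An update family $\U$ is \emph{subcritical} if, for every hemisphere $H \subset \Sph$, the set $H \cap \St(\U)$ has non-empty interior in $\Sph$.
\end{definition}

Our purpose is to give a simple proof of the following theorem. It was proved for $d = 2$, and conjectured in general, by Balister, Bollob\'as, Przykucki and Smith~\cite{BBPS}, and the conjecture was settled by Balister, Bollob\'as, Morris and Smith~\cite{BBMS}.

\begin{theorem}\label{thm:main}
If\/ $\U$ is a subcritical update family on $\Z^d$, then $p_c(\Z^d,\U) > 0$.
\end{theorem}

The converse also holds~\cite{BSU,BBMSupper}, so the theorem accounts for all families with positive critical probability.

The proofs in~\cite{BBPS,BBMS} are multi-scale arguments, which enclose the infection in a hierarchy of barriers. A second approach comes from Toom's stability theorem for noisy cellular automata~\cite{Toom}. Hartarsky~\cite{Hart} deduced from it the case of Theorem~\ref{thm:main} in which all rules lie in a common open half-space, and showed that Theorem~\ref{thm:main} in turn implies the hard direction of Toom's theorem. Hartarsky and Szab\'o~\cite{HS} then proved the general case by Toom's method; theirs is the simplest earlier proof that we know of. It imports from Swart, Szab\'o and Toninelli~\cite{SST} the existence of a space-time \emph{Toom contour}, which is the difficult step, and then breaks the contours into `shards' in order to count them.

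The proof below also descends from Toom's, and we borrow three things from that line of work. The first is a family of linear forms with sum zero; our Lemma~\ref{lem:directions} is essentially~\cite[Lemma~2.1]{HS}. The second is the \emph{span} of a tuple of sites, which is Toom's `extent of a polar'. The third is the goal of finding a connected set that is rich in initial infections, as in the explanation trees of Berman and Simon~\cite{BS} and G\'acs~\cite{Gacs}. In these works a contour or tree is constructed backwards in time, one layer after another. What is new here is an induction hypothesis (Definition~\ref{def:good}) that can be carried \emph{forwards}, one site at a time, and that makes this construction unnecessary. Clusters are merged two at a time, as in the rectangles process for the classical model (see~\cite{AL}), and all that remains of the spanning lemma of~\cite{Gacs} is the identity~\eqref{eq:split}. We make no attempt to compete with the numerical bounds obtained in~\cite{HS} for particular models.

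Theorem~\ref{thm:main} is proved in Sections~\ref{sec:outline}--\ref{sec:construction}, with no outside input beyond the separating hyperplane theorem. Section~\ref{sec:one}, which is independent of these, contains a short proof of the other result of~\cite{BBMS}, the characterisation of the families with $p_c(\Z^d,\U) = 1$.

\section{An overview of the proof}\label{sec:outline}

We shall establish the following quantitative statement, which includes the bound $O(p^{2/3})$ of~\cite[Theorem~2.1]{BBMS}.

\begin{theorem}\label{thm:quant}
For every subcritical update family $\U$ on $\Z^d$ there is a constant $M \ge 4$ such that
\[
p \le \PP_p\big( \zero \in [A]_\U \big) \le p + 4Mp^2
\]
whenever $p \le 1/(2M)$. In particular, $p_c(\Z^d,\U) \ge 1/(2M)$.
\end{theorem}

The plan is to show that every site of $[A]_\U$ lies in a finite connected set $T$, a constant proportion of which belongs to $A$. When $p$ is small, the origin is unlikely to lie in such a set. To obtain a statement that can be proved by induction, we ask for $T$ to pass through $k$ prescribed sites instead of one, and we make the required number of initial infections depend linearly on the positions of these sites. The coefficients come from the next lemma, which is our only use of subcriticality.

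\begin{lemma}\label{lem:directions}
If\/ $\U$ is subcritical, then there exist $k \ge 1$ and $u_1,\dots,u_k \in \R^d$, with
\[
u_1 + \dots + u_k = \zero,
\]
such that for every $X \in \U$ and $1 \le i \le k$ there is a site $y \in X$ with $\ip{y}{u_i} \ge 1$.
\end{lemma}

\begin{proof}
Let $V$ be the set of $u \in \R^d$ such that every rule contains a site $y$ with $\ip{y}{u} > 0$. We claim that $\zero \in \conv(V)$. If not, then there is a unit vector $z$ with $\ip{u}{z} \le 0$ for all $u \in V$. The hemisphere $\{ u \in \Sph : \ip{u}{z} > 0 \}$ contains a non-empty open set of stable directions, whereas the directions perpendicular to some site of some rule form a nowhere dense set. Hence there is a stable direction $u$ with $\ip{u}{z} > 0$ that is perpendicular to no site of any rule. But then $u \in V$, a contradiction.

Since $V$ is closed under multiplication by positive scalars, the claim gives $u_1,\dots,u_k \in V$ with sum $\zero$. Multiplying them all by a large constant completes the proof.
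\end{proof}

Until the end of Section~\ref{sec:construction}, fix a subcritical family $\U$ and vectors $u_1,\dots,u_k$ as in the lemma. Writing $\|\cdot\|$ for the Euclidean norm, fix also positive integers $R$ and $K$ with
\begin{equation}\label{eq:constants}
\|y\| \le R \quad \text{for all } y \in X \in \U, \qquad \text{and} \qquad K \ge 2R \sum_{i=1}^k \|u_i\|.
\end{equation}
Two distinct sites of $\Z^d$ are \emph{adjacent} if they are at distance at most $2R$, and the words `connected' and `component' always refer to this graph. Note that $\{x\} \cup (x + X)$ is a clique for every site $x$ and every rule $X$. In statements that do not involve probability, $A$ is an arbitrary subset of $\Z^d$.

\section{Good sets, and the main proposition}\label{sec:good}

In this section we formulate the induction hypothesis, and show that it implies Theorem~\ref{thm:quant}. Define the \emph{span} of a $k$-tuple $\bv = (v_1,\dots,v_k)$ of sites, not necessarily distinct, and the \emph{weight} of a finite set $T \subset \Z^d$, by
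\[
\sigma(\bv) := \sum_{i=1}^k \ip{v_i}{u_i} \qquad \text{and} \qquad w(T) := K \big( |T \cap A| - 1 \big) - |T \setminus A|.
\]
Since the $u_i$ sum to zero, $\sigma(x,\dots,x) = 0$ for every site $x$.

\begin{definition}\label{def:good}
A \emph{witness} for a $k$-tuple $\bv$ is a finite connected set $T$ that contains $v_1,\dots,v_k$ and satisfies
\[
w(T) \ge \sigma(\bv).
\]
A finite set $C \subset \Z^d$ is \emph{good} if every $\bv \in C^k$ has a witness $T \subset C$.
\end{definition}

For example, if $x \in A$ then $\{x\}$ is good, since it has weight $0$. The deterministic part of the proof is the following proposition.

\begin{prop}\label{prop:main}
Every site of $[A]_\U$ belongs to a good set.
\end{prop}

Before proving it, let us deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
Suppose that $\zero \in [A]_\U$. By Proposition~\ref{prop:main}, the tuple $(\zero,\dots,\zero)$ has a witness $T$. Put $m := |T \cap A| - 1$. The inequality $w(T) \ge 0$ says that $|T \setminus A| \le Km$, so $m \ge 0$ and
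\[
|T| \le (K+1)m + 1.
\]
If $m = 0$, this forces $T = \{\zero\} \subset A$, an event of probability $p$.

Now fix $m \ge 1$, set $n := (K+1)m$, and let $D$ be the number of sites of norm at most $2R$. A connected set that contains $\zero$ and has at most $n + 1$ sites is the range of a walk from $\zero$ with $2n$ steps of length at most $2R$: go around a spanning tree, and then stand still. So there are at most $D^{2n}$ choices for $T$. Each has at most $2^{n+1}$ subsets of size $m+1$, and each such subset is contained in $A$ with probability $p^{m+1}$. Setting $M := (2D^2)^{K+1} \ge 4$, we obtain
\[
\PP_p\big( \zero \in [A]_\U \big) \le p + \sum_{m \ge 1} 2 M^m p^{m+1} \le p + 4Mp^2
\]
for $p \le 1/(2M)$. For such $p$ the right-hand side is at most $3p < 1/2$, and so $p_c(\Z^d,\U) \ge 1/(2M)$. The lower bound on the probability holds because $A \subset [A]_\U$.
\end{proof}

\section{Construction of good sets}\label{sec:construction}

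Two operations preserve goodness. The first is to infect a site: the witness may lose one unit of weight, but Lemma~\ref{lem:directions} provides one unit of span in return.

\begin{lemma}\label{lem:grow}
If $C$ is good and $x + X \subset C$ for some $X \in \U$, then $C \cup \{x\}$ is good.
\end{lemma}

\begin{proof}
Let $\bv \in (C \cup \{x\})^k$. We may assume that some entry of $\bv$ is equal to $x$, since otherwise $\bv \in C^k$. For each $i$ with $v_i = x$, choose $y_i \in X$ with $\ip{y_i}{u_i} \ge 1$, and replace $v_i$ by $x + y_i$. The resulting tuple $\bv'$ lies in $C^k$, and $\sigma(\bv') \ge \sigma(\bv) + 1$.

Let $T \subset C$ be a witness for $\bv'$. Then $T \cup \{x\}$ contains every $v_i$, and it is connected, because $T$ contains a site of $x + X$. Moreover,
\[
w(T \cup \{x\}) \ge w(T) - 1 \ge \sigma(\bv') - 1 \ge \sigma(\bv),
\]
so $T \cup \{x\}$ is a witness for $\bv$.
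\end{proof}

The second operation is to merge two sets. This costs at most $K$ units of span, and gains exactly $K$ units of weight.

\begin{lemma}\label{lem:merge}
Let $C$ and $C'$ be disjoint good sets. If some $x \in C$ is adjacent to some $x' \in C'$, then $C \cup C'$ is good.
\end{lemma}

\begin{proof}
Let $\bv \in (C \cup C')^k$ and $I := \{ i : v_i \in C \}$. We may assume that $\bv$ has entries in both $C$ and $C'$, since each of these sets is good. Define $\ba \in C^k$ and $\bb \in (C')^k$ by
\[
(a_i,b_i) :=
\begin{cases}
(v_i,\,x') & \text{if } i \in I, \\
(x,\,v_i) & \text{if } i \notin I.
\end{cases}
\]
Since $\sum_{i \notin I} u_i = - \sum_{i \in I} u_i$, we have
\begin{equation}\label{eq:split}
\sigma(\ba) + \sigma(\bb) = \sigma(\bv) + \sum_{i \in I} \ip{x' - x}{u_i},
\end{equation}
and this is at least $\sigma(\bv) - K$, by~\eqref{eq:constants}.

Let $T \subset C$ and $T' \subset C'$ be witnesses for $\ba$ and $\bb$. By our assumption on $\bv$, the site $x$ is an entry of $\ba$ and $x'$ is an entry of $\bb$. Thus $T \cup T'$ is connected, and it contains every $v_i$. Finally, as $T$ and $T'$ are disjoint,
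\[
w(T \cup T') = w(T) + w(T') + K \ge \sigma(\ba) + \sigma(\bb) + K \ge \sigma(\bv),
\]
so $T \cup T'$ is a witness for $\bv$.
\end{proof}

It remains to apply the two lemmas in the order in which sites are infected.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Call a sequence $x_1,\dots,x_n$ of distinct sites \emph{legal} if, for each $j$, either $x_j \in A$, or $x_j + X \subset \{x_1,\dots,x_{j-1}\}$ for some $X \in \U$. Since the rules are finite, induction on $t$ shows that every site of $A_t$ occurs in a legal sequence. It is therefore enough to prove, by induction on $n$, that if $x_1,\dots,x_n$ is legal then every component of $\{x_1,\dots,x_n\}$ is good.

There is nothing to prove for $n = 0$. For $n \ge 1$, let $C_1,\dots,C_r$ be those components of $\{x_1,\dots,x_{n-1}\}$ that contain a site adjacent to $x_n$. They are good, by the induction hypothesis, and the only new component is $\{x_n\} \cup C_1 \cup \dots \cup C_r$.

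If $x_n \in A$, then $\{x_n\}$ is good, and we add $C_1,\dots,C_r$ to it one at a time using Lemma~\ref{lem:merge}. Otherwise $x_n + X \subset \{x_1,\dots,x_{n-1}\}$ for some rule $X$. As $\{x_n\} \cup (x_n + X)$ is a clique, $x_n + X$ lies within a single one of the sets $C_j$, say $C_1$. Then $C_1 \cup \{x_n\}$ is good by Lemma~\ref{lem:grow}, and we add $C_2,\dots,C_r$ to it using Lemma~\ref{lem:merge}.
\end{proof}

This completes the proof of Theorem~\ref{thm:quant}, and hence of Theorem~\ref{thm:main}.

\section{The families with critical probability one}\label{sec:one}

We finish with a direct proof of~\cite[Theorem~7.1]{BBMS}, whose original proof relies on the quasistable directions constructed in~\cite{BBMSupper}. From now on $\U$ is an arbitrary update family on $\Z^d$.

\begin{theorem}\label{thm:one}
We have $p_c(\Z^d,\U) = 1$ if and only if $\St(\U) = \Sph$.
\end{theorem}

The main step is to find a finite set that cannot be invaded from outside. We use a sum of segments; as far as we recall, this device already appears in Toom's treatment of automata that are not eroders (see~\cite{Toom}), and we do not claim it as new.

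\begin{lemma}\label{lem:fortress}
If $\St(\U) = \Sph$, then there is a finite non-empty set $F \subset \Z^d$ that meets $x + X$ for every $x \in F$ and $X \in \U$.
\end{lemma}

\begin{proof}
No rule $X$ lies in a half-space $\HH_u$, so $\zero \in \conv(X)$. A non-empty polytope defined over the rationals has a rational point, so there are non-negative integers $(m_{X,y})_{y \in X}$, not all zero, with $\sum_{y \in X} m_{X,y}\, y = \zero$. Let $N$ be an integer that is at least every $m_{X,y}$, let $Y$ be the union of the rules, and set
\[
F := \Big\{ \sum_{y \in Y} n_y\, y \,:\, n_y \in \{0,1,\dots,N\} \text{ for each } y \in Y \Big\}.
\]
Given $x \in F$, choose a representation of this form with $\sum_y n_y$ minimal. Every rule $X$ contains a site $y$ with $n_y < N$, since otherwise we could subtract $m_{X,y}$ from $n_y$ for all $y \in X$. For this $y$ we have $x + y \in F$.
\end{proof}

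\begin{proof}[Proof of Theorem~\ref{thm:one}]
Suppose that $\St(\U) = \Sph$, and let $F$ be given by Lemma~\ref{lem:fortress}. If $p < 1$, then almost surely some translate of $F$ is disjoint from $A$. By induction on $t$, this translate is disjoint from every $A_t$, so $A$ does not percolate. Hence $p_c(\Z^d,\U) = 1$.

Suppose instead that $X \subset \HH_u$ for some $X \in \U$ and $u \in \Sph$. If $x \notin [A]_\U$, then $x + y \notin [A]_\U$ for some $y \in X$. Iterating, we obtain for each $n$ a walk from $x$, with $n$ steps taken from $X$, that avoids $A$. Its sites are distinct, because their inner products with $u$ strictly decrease. Therefore
\[
\PP_p\big( x \notin [A]_\U \big) \le \big( |X|(1-p) \big)^n
\]
for every $x$ and $n$, and it follows that $p_c(\Z^d,\U) \le 1 - 1/|X| < 1$.
\end{proof}

\end{document}
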